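\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbf{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Test words and systems of equations]{On test words and systems of equations\\ in acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be an acylindrically hyperbolic group whose only finite normal subgroup is trivial. Bogopolski proved that a finite system of equations over $H$ can be replaced by one equation and, up to projection and conjugation, by one equation of the form $w(x_1,\dots,x_k)=h$. We give a short proof. It uses an explicit test word, a product of large powers, which we analyse with counting quasimorphisms.

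The original theorem has a third statement, about two equations of this form. We show that it is false as printed and prove it in corrected form.
\end{abstract}

\maketitle

\section{Introduction}

A test word is a word whose value determines its arguments up to simultaneous conjugation. Such words were found for free groups by Ivanov~\cite{Iv} and Lee~\cite{Lee}, and were applied to verbally closed subgroups by Myasnikov and Roman'kov~\cite{MR}. Bogopolski constructed test words for acylindrically hyperbolic groups in~\cite{Bog1}. In~\cite{Bog} he derived from them the following results, where $H$ is acylindrically hyperbolic and has no nontrivial finite normal subgroups. We keep his lettering.

\medskip

$\bullet$ Theorem {\bf A}: {\it the solution set of a finite system of equations over $H$ is the solution set of one equation. Up to conjugation, it is also a projection of the solution set of one split equation.}

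\medskip

$\bullet$ Theorem {\bf C}: {\it if $H$ is verbally closed in an overgroup, then it is algebraically closed there.}

\medskip

The difficulty lies in the test words, which \cite{Bog} takes from \cite[Proposition 12.4]{Bog1}. Behind that proposition stand a periodicity theorem~\cite{Bog2}, a description of all solutions of $x^ny^m=a^nb^m$, and a proof that $a^nb^m$ is a special element. These arguments use hyperbolically embedded subgroups, changes of the generating set, and the extension of quasimorphisms from~\cite{HO}.

We use no result of \cite{Bog,Bog1,Bog2}. We work in one Cayley graph, starting from the general facts listed in Section~3. Our basic test word is
\begin{equation}\label{word}
W_N=w_1^{NM}w_2^{NM^2}\cdots w_k^{NM^k},
\end{equation}
where $w_1,\dots,w_k$ are the words $x_i^l$ and $x_i^lx_j^l$ with $i<j$. Quasimorphisms allow us to ``abelianize'' the equation $W_N(\underline{x})=W_N(\underline{a})$, and this determines the translation length of each $w_i(\underline{x})$. Then one conjugation makes all the $w_i(\underline{x})$ short, with a bound independent of $N$. After that, the two sides can be compared factor by factor.

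Several ideas are borrowed. The quasimorphisms are those of Epstein and Fujiwara \cite{EF,Fu}. Lemma~\ref{qm} is a variant of the separation theorems of Calegari and Fujiwara \cite[Theorems A$'$ and C]{CF}, and Proposition~\ref{abelian} corresponds to the resulting gap for the stable commutator length of chains, see~\cite{CH}. Lemma~\ref{commute} is the commutator count known from the study of arc stabilizers~\cite{RS}, and Lemma~\ref{reduced} is a uniform version of the big powers property~\cite{Ol}. We prove all four in the form we need. For torsion-free hyperbolic groups, the principle that the conjugacy classes of finitely many words determine a tuple appears in~\cite{BV}. The conjugation trick in Proposition~\ref{general} and the passage from test words to Theorems {\bf A} and {\bf C} follow~\cite{Bog}.

\section{Precise formulations of the results}

Let $F_n$ be the free group on $x_1,\dots,x_n$. Elements of $F_n\ast H$ are called {\it equations} over $H$. For $S\subseteq F_n\ast H$ and a group $G\geqslant H$, we denote by $V_G(S)\subseteq G^n$ the set of tuples at which all members of $S$ take the value~$1$. An equation $f_1f_0$ with $f_1\in F_n$ and $f_0\in H$ is called {\it split} (``splitted'' in~\cite{Bog}), and $f_0$ is its {\it constant}. We put $g^u=u^{-1}gu$. Tuples are underlined and are conjugated componentwise. The map $\pr_n$ keeps the first $n$ components of a tuple.

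\subsection{Replacing a system by one equation}\mbox{}

\medskip

\noindent
{\bf Theorem A.} {\it Suppose that $H$ is acylindrically hyperbolic and has no nontrivial finite normal subgroups, and that $S\subset F_n\ast H$ is finite.
\begin{enumerate}
\item[(1)] Some $f\in F_n\ast H$ satisfies $V_H(f)=V_H(S)$.

\item[(2)] For some $k\geqslant n$ there is a split equation $f\in F_k\ast H$, with constant $f_0$, such that
\begin{enumerate}
\item[(a)] $\pr_n\bigl(V_H(f)\bigr)=\bigcup_{\alpha\in\Z}V_H(S)^{f_0^{\alpha}}$;
\item[(b)] $\pr_n\bigl(V_G(f)\bigr)\supseteq\bigcup_{\alpha\in\Z}V_G(S)^{f_0^{\alpha}}$ for every group $G\geqslant H$.
\end{enumerate}

\item[(3)] For some $k\geqslant n$ there are split equations $f,g\in F_k\ast H$ with
$$
V_H(S)=\pr_n\bigl(V_H(f)\cap V_H(g)\bigr).
$$
If $S$ consists of split equations whose constants have trivial common centralizer, then also
\begin{equation}\label{printed}
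V_H(S)=\pr_n\bigl(V_H(f)\bigr)\cap\pr_n\bigl(V_H(g)\bigr).
\end{equation}
\end{enumerate}
}

Statements (1) and (2) are exactly those of~\cite{Bog}. Statement (3) of~\cite{Bog} asserts \eqref{printed} for every $S$. This fails already in a free group, see Remark~\ref{counter}. Our statement (3) covers what the argument in~\cite{Bog} does establish.

\subsection{Closedness in overgroups}
A subgroup $H\leqslant G$ is {\it algebraically closed} in $G$ if every finite system over $H$ that is solvable in $G$ is solvable in $H$. It is {\it verbally closed} if this holds for single split equations.

\medskip

\noindent
{\bf Theorem C.} {\it For $H$ as in Theorem {\bf A} and any group $G\geqslant H$, verbal and algebraic closedness of $H$ in $G$ are equivalent.}

\medskip

Corollaries {\bf B} and {\bf D} of~\cite{Bog} do not depend on statement (3), so the correction does not affect them.

\section{Definitions and standard facts}

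From now on $H$ is as in Theorem {\bf A}. By definition~\cite{Osin}, it has a symmetric generating set $X$ such that the Cayley graph $\Gamma=\Gamma(H,X)$ is hyperbolic and the action of $H$ on $\Gamma$ is non-elementary and {\it acylindrical}. The last word means that for each $\rho>0$ there are $L_0,B\in\mathbb{N}$ such that, given two points at distance at least $L_0$, at most $B$ elements move both by at most~$\rho$.

We fix $X$, and we fix $\delta\geqslant1$ such that triangles are $\delta$-thin: two points of $[x,y]$ and $[x,z]$ at the same distance $t$ from $x$ are $\delta$-close whenever $t$ is at most the Gromov product $(y,z)_x$. All constants may depend on $H$ and~$X$. We put
$$
|g|=d(1,g),\qquad \|g\|=\lim_{n\to\infty}|g^n|/n.
$$
Thus $|g^p|=d(p,gp)$, $\|g^p\|=\|g\|\leqslant|g|$ and $\|g^n\|=|n|\,\|g\|$.

\subsection{Loxodromic and special elements}
An element $g$ is {\it elliptic} if $\langle g\rangle$ is bounded, and {\it loxodromic} if $\|g\|>0$. Two elements are {\it commensurable} if a nonzero power of one is conjugate to a nonzero power of the other.

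\begin{enumerate}
\item[(F1)] \cite[Lemma 2.2]{Bow} There is $\varepsilon>0$ such that every $g\in H$ is elliptic or has $\|g\|\geqslant\varepsilon$.

\item[(F2)] \cite[Lemma 6.5, Corollary 6.6]{DGO} A loxodromic $g$ lies in a unique maximal virtually cyclic subgroup, namely
$$
E(g)=\{f\in H\mid f^{-1}g^sf=g^t\ \text{for some } s,t\neq0\}.
$$
\end{enumerate}

So $E(g)$ contains the centralizer of every nonzero power of $g$, and a loxodromic $h\in E(g)$ is commensurable with $g$ and has $E(h)=E(g)$. A loxodromic $g$ is {\it special} if $E(g)=\langle g\rangle$. Two non-commensurable special elements have trivial common centralizer.

\begin{enumerate}
\item[(F3)] \cite[Lemma 5.6, Corollary 5.7]{Hull} Suppose that a subgroup of $H$ contains a loxodromic element and is not virtually cyclic (equivalently, it acts non-elementarily \cite[Theorem 1.1]{Osin}), and that it normalizes no nontrivial finite subgroup of $H$. Then it contains any finite number of pairwise non-commensurable special elements.
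\end{enumerate}

This applies to $H$ itself, which is our only use of the assumption on finite normal subgroups.

\subsection{Hyperbolic geometry}
A path is a {\it $\lambda$-quasi-geodesic} if each subpath, with endpoints $x$ and $y$ say, has length at most $\lambda d(x,y)+\lambda$.

\begin{enumerate}
\item[(F4)] \cite[Chapter 3]{CDP} Two $\lambda$-quasi-geodesics with the same endpoints are at Hausdorff distance bounded in terms of $\lambda$. So are two bi-infinite ones at finite Hausdorff distance. For each $c$ there are $L,\lambda$ such that a broken geodesic is a $\lambda$-quasi-geodesic if its sides have length at least $L$ and the Gromov products at its corners are at most $c$.

\item[(F5)] \cite[Theorem 1.4]{BF} There is $C>0$ such that for every finite nonempty $P\subset H$ some $p\in H$ satisfies
$$
\max_{g\in P}|g^p|\leqslant\tfrac12\max_{g,h\in P}\|gh\|+C.
$$
In particular, every conjugacy class contains an element $g$ with $|g|\leqslant\|g\|+C$.
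\end{enumerate}

Fact (F5) is the coarse form of Serre's lemma on common fixed points in trees. It holds for isometries of any geodesic hyperbolic space.

\subsection{Quasimorphisms and chiral elements}
A map $q:H\to\R$ is a {\it quasimorphism} if its {\it defect} $\sup|q(gh)-q(g)-q(h)|$ is finite. It is {\it homogeneous} if $q(g^n)=nq(g)$ for all $g\in H$ and $n\in\Z$, and then it is constant on conjugacy classes. For any quasimorphism $Q$, the limit $\lim Q(g^n)/n$ is a homogeneous quasimorphism of at most twice the defect \cite[Lemma 2.58]{Cal}.

As in~\cite{BBF}, we call a loxodromic $g$ {\it chiral} if no positive power of $g$ is conjugate to its inverse. This property depends only on the commensurability class, and special elements have it. An infinite virtually cyclic group maps with finite kernel onto $\Z$ or onto the infinite dihedral group, and for $E(g)$ with $g$ chiral the second case is impossible. Let $z\in E(g)$ map to $1\in\Z$. Then $\langle z\rangle$ has finite index, so an element $e\in E(g)$ with image $s$ satisfies $e^t=z^{st}$ for some $t>0$. Setting $\phi(e)=s\|z\|$, we get
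\begin{equation}\label{phi}
\text{a homomorphism }\phi:E(g)\to\R\text{ with }|\phi(e)|=\|e\|.
\end{equation}

Choose one such $z$ in each commensurability class of chiral elements. Let $\mathcal{Z}$ be the set of chosen elements and $\mathcal{A}$ the free abelian group with basis~$\mathcal{Z}$. A chiral $g$ is conjugate into $E(z)$ for exactly one $z\in\mathcal{Z}$. So $g^t$ is conjugate to $z^{st}$ for some $t>0$ and some integer $s\neq0$. Here $|s|=\|g\|/\|z\|$, and the sign of $s$ is unique by chirality. We put
$$
[g]=s\cdot z\in\mathcal{A},
$$
and we put $[g]=0$ for all other elements of $H$. Then $[g^n]=n[g]$. If $[g]=[h]\neq0$, then $g$ and $h$ are commensurable and $\|g\|=\|h\|$. If a homogeneous quasimorphism $q$ vanishes on elliptic elements, then
\begin{equation}\label{linear}
q(g)=\bar q([g])\quad\text{for all }g\in H,
\end{equation}
where $\bar q:\mathcal{A}\to\R$ is the homomorphism that agrees with $q$ on $\mathcal{Z}$.

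\section{Products of large powers}

Suppose that $f\in H$ moves both ends of a geodesic $\gamma:[0,L]\to\Gamma$ by at most $m$. Then there is $\tau$ with $|\tau|\leqslant m$ and
\begin{equation}\label{shift}
d\bigl(f\gamma(t),\gamma(t+\tau)\bigr)\leqslant2\delta\quad\text{for }m\leqslant t\leqslant L-m.
\end{equation}
Indeed, let $\eta$ be a geodesic from $f\gamma(0)$ to $\gamma(L)$ and write its length as $L-\tau$. By thinness of triangles, $\eta(t)$ is $\delta$-close to both $f\gamma(t)$ and $\gamma(t+\tau)$. The other points of $\gamma$ are $m$-close to an end, so
\begin{equation}\label{move}
f\text{ moves every point of }\gamma\text{ by at most }3m+2\delta.
\end{equation}

\begin{lem}\label{commute}
There is $T\in\mathbb{N}$ with the following property. Let $\ell\geqslant1$ and $d(x,y)\geqslant T\ell$. If $g$ and $h$ move both $x$ and $y$ by at most $\ell$, then $h$ commutes with a positive power of $g$.
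\end{lem}

\begin{proof}
Let $L_0,B$ be the acylindricity constants for $\rho=8\delta$, and put $T=4B+L_0$ and $m=B\ell$. Let $\gamma:[0,L]\to\Gamma$ be a geodesic from $x$ to $y$. Applying \eqref{shift} to $h$ and to $g^i$, where $0\leqslant i\leqslant B$, we get
$$
d\bigl(g^ih\gamma(t),hg^i\gamma(t)\bigr)\leqslant8\delta\quad\text{for }t=2m\text{ and }t=L-2m.
$$
Since $L-4m\geqslant L_0$, the commutators $h^{-1}g^{-i}hg^i$ coincide for two indices $i<j$. Then $h$ commutes with $g^{j-i}$.
\end{proof}

\begin{lem}\label{reduced}
For each $R\geqslant1$ there are $N(R)$ and $\lambda(R)$ with the following properties. Call a nonempty product $g_1^{n_1}\cdots g_k^{n_k}$ {\rm $R$-reduced} if all $g_i$ are loxodromic, $|g_i|\leqslant R$, $|n_i|\geqslant N(R)$, and $E(g_i)\neq E(g_{i+1})$ for $i<k$.
\begin{enumerate}
\item[(a)] An $R$-reduced product is not equal to $1$, and a broken geodesic with vertices $1,\ g_1^{n_1},\ g_1^{n_1}g_2^{n_2},\dots$ is a $\lambda(R)$-quasi-geodesic.
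\item[(b)] If two $R$-reduced products $g_1^{n_1}\cdots g_k^{n_k}$ and $h_1^{m_1}\cdots h_l^{m_l}$ are equal in $H$, then $E(g_1)=E(h_1)$ and $E(g_k)=E(h_l)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The Gromov product at a corner has the form $c=(g^n,h^m)_1$, where $g=g_i$ and $h=g_{i+1}$. The point $y\in[1,g^n]$ at distance $c$ from $1$ is $\delta$-close to $[1,h^m]$. By \eqref{move}, $g$ and $h$ move $1$ and $y$ by at most $3R+4\delta$. As $h\notin E(g)$, Lemma~\ref{commute} gives $c<T(3R+4\delta)$. Take $L,\lambda$ from (F4) for this bound. The sides have length at least $\varepsilon N(R)$, so it suffices to require $\varepsilon N(R)>\max\{L,\lambda\}$.

(b) If $E(g_1)\neq E(h_1)$, then $h_l^{-m_l}\cdots h_1^{-m_1}g_1^{n_1}\cdots g_k^{n_k}$ is $R$-reduced and equals $1$, contrary to (a). For the last factors, take inverses.
\end{proof}

\begin{lem}\label{qm}
There is $D>0$ such that for every chiral $z$ some homogeneous quasimorphism $q_z$ of defect at most $D$ has the following properties: $q_z(z)=1$, and $q_z(g)=0$ whenever $\|g\|\leqslant\|z\|$ and $g$ is not commensurable with $z$. In particular, $q_z$ vanishes on elliptic elements.
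\end{lem}

\begin{proof}
We first choose constants independent of $z$. Put $m=4T$ and $A=mC+1$. Let $\mu$ be the bound from (F4) for paths in which the subpath between any two vertices $u,v$ has length at most $2d(u,v)+4A$. Choose $\nu\in\mathbb{N}$ with $\nu\varepsilon\geqslant3C+2\delta+2\mu$.

Let $y$ be a conjugate of $z^{\nu}$ with $|y|\leqslant\|y\|+C$, and put $w=y^m$. Then
$$
\|y\|\geqslant3C+2\delta+2\mu,\qquad |w|\geqslant2A,\qquad \|w\|-1\geqslant|w|-A\geqslant|w|/2.
$$
Add $w$, but not $w^{-1}$, as a new letter to the alphabet $X$. Let each letter of $X$ cost $1$ and let $w$ cost $\|w\|-1$. Denote by $c(g)$ the least cost of a word representing $g$. The function $c(g,h)=c(g^{-1}h)$ satisfies the triangle inequality and does not exceed $d(g,h)$. We draw words as paths in $\Gamma$, using a fixed geodesic word for $w$. The length of such a path is at most twice the cost.

\smallskip

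{\it The defect.} Let $u,v$ be vertices, in this order, on the path of a cheapest word. Spelling out one letter $w$ in $X$ raises the cost by at most $A$, so we can cut the word at $u$ and $v$ for an extra cost of at most $2A$. The middle part then costs at most $d(u,v)+2A$, since otherwise replacing it by a geodesic word would beat the minimum. Its length is thus at most $2d(u,v)+4A$. Hence a cheapest path is at Hausdorff distance at most $\mu$ from any geodesic with the same ends.

If a vertex $o$ is $(\delta+1)$-close to $[g,h]$, we cut a cheapest path from $g$ to $h$ at a vertex nearest to $o$ and obtain
$$
0\leqslant c(g,o)+c(o,h)-c(g,h)\leqslant D_0:=A+2(\mu+\delta+2).
$$
Apply this to both orientations of the sides of a triangle $1,g,gh$, with one vertex $o$ that is $(\delta+1)$-close to all three sides. The terms containing $o$ cancel, and we see that $Q(g)=c(g^{-1})-c(g)$ has defect at most $3D_0$. So $q(g)=\lim Q(g^n)/n$ has defect at most $6D_0$. Since $|Q(g)|\leqslant|g|$, it vanishes on elliptic elements.

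\smallskip

{\bf Claim.} {\it Let $|g|\leqslant\|y\|+C$ and $n\in\Z$. If a cheapest word for $g^n$ contains the letter $w$ after a prefix with value $u$, then $g\in E(uyu^{-1})$.}

\smallskip

The points $u$ and $uw$ are $\mu$-close to $[1,g^n]$. By \eqref{move}, $g$ moves them by at most $3|g|+2\delta+2\mu\leqslant4\|y\|$. The element $uyu^{-1}$ moves them by $|y|\leqslant4\|y\|$. Their distance is $|w|\geqslant4T\|y\|$, so Lemma~\ref{commute} proves the claim.

\smallskip

{\it The values.} Let $g$ be loxodromic and not commensurable with $z$, with $\|g\|\leqslant\|z\|$. After conjugating $g$, we have $|g|\leqslant\|y\|+C$. By the claim, cheapest words for powers of $g$ do not contain $w$. So $c(g^n)=|g^n|=c(g^{-n})$ and $q(g)=0$.

Now take $g=y$ in the claim. Since $y\in E(uyu^{-1})$ implies $u\in E(y)$, a cheapest word for $w^{-n}$, where $n>0$, has the form $e_0we_1\cdots we_t$ with $t\geqslant0$, where each $e_i$ is spelled in $X$ and lies in $E(y)$. Choose the sign of $\phi$ in \eqref{phi} so that $\phi(w)=\|w\|$. Then
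$$
c(w^{-n})\geqslant\sum_i\|e_i\|\geqslant-\sum_i\phi(e_i)=(n+t)\|w\|\geqslant n\|w\|.
$$
On the other hand, $c(w^n)\leqslant n(\|w\|-1)$. Hence $m\nu\,q(z)=q(w)\geqslant1$. We take $q_z=q/q(z)$ and $D=6m\nu D_0$.
\end{proof}

The next proposition is the ``abelianization'' mentioned in the introduction. It makes no assumption on the lengths or types of the elements.

\begin{prop}\label{abelian}
If $g_1^N\cdots g_k^N=1$ in $H$ and $N\geqslant kD$, then $[g_1]+\dots+[g_k]=0$.
\end{prop}

\begin{proof}
Suppose that $\xi=\sum[g_i]$ is nonzero. Among the basis elements occurring in $\xi$, choose $z$ with $\|z\|$ largest. Then $q_z$ vanishes on the others, so $\bar q_z(\xi)$ is a nonzero integer. By \eqref{linear},
$$
N\leqslant N|\bar q_z(\xi)|=\Bigl|\sum_i q_z(g_i^N)\Bigr|\leqslant(k-1)D,
$$
a contradiction.
\end{proof}

\section{Construction of test words}

\begin{defn}[{see \cite[Definition 5.1]{Bog}}]
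Let $\underline{a}\in H^r$, $W\in F_r$ and $U=W(\underline{a})$. We call $W$ a {\it test word for} $\underline{a}$ if the only solutions of $W(\underline{x})=U$ in $H$ are the tuples $\underline{a}^{U^{\alpha}}$, $\alpha\in\Z$.
\end{defn}

Two test words for $\underline{a}$ with values $U$ and $U'$ will be called {\it independent} if $U^{\alpha}=(U')^{\beta}$ only for $\alpha=\beta=0$.

\begin{prop}\label{special}
Every tuple $\underline{a}=(a_1,\dots,a_r)$, $r\geqslant2$, of pairwise non-commensurable special elements has two independent test words.
\end{prop}

\begin{proof}
{\it Step 1. The word.} Consider $\mathbf{q}=(q_{a_1},\dots,q_{a_r}):H\to\R^r$. If the $a_i$ are ordered by $\|a_i\|$, the matrix $(q_{a_i}(a_j))$ is unitriangular. So the vectors $\mathbf{v}_i=\mathbf{q}(a_i)$ form a basis. We have
$$
\mathbf{q}(a_i^l)/l=\mathbf{v}_i,\qquad \mathbf{q}(a_i^la_j^l)/l\to\mathbf{v}_i+\mathbf{v}_j\quad(l\to\infty).
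$$
Let $w_1,\dots,w_k$ be the words $x_1^l,\dots,x_r^l$ followed by all $x_i^lx_j^l$ with $i<j$, and put $b_i=w_i(\underline{a})$. Fix $l$ so large that any two of the vectors $\mathbf{q}(b_i)$ are linearly independent. By \eqref{linear}, the $b_i$ are then chiral and pairwise non-commensurable. In other words, the $[b_i]$ are nonzero multiples of $k$ distinct basis elements of $\mathcal{A}$. Fix an integer $M\geqslant2$ which divides none of the $[b_i]$.

We show that the word $W_N$ in \eqref{word} is a test word for all large $N$. Put $n_i=NM^i$ and $U=W_N(\underline{a})$. Let $\underline{x}\in H^r$ be a solution and put $y_i=w_i(\underline{x})$, so that
\begin{equation}\label{main}
y_1^{n_1}\cdots y_k^{n_k}=b_1^{n_1}\cdots b_k^{n_k}=U.
\end{equation}
The constants $R\leqslant R_1\leqslant R_2$ below depend neither on $N$ nor on $\underline{x}$. We assume that $N$ is at least $2kD$, $N(R)$, $N(R_1)$ and $N(R_2)$.

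\smallskip

{\it Step 2. One conjugation makes all $y_i$ short.} Equation \eqref{main} is a relation between $2k$ $N$-th powers. Proposition~\ref{abelian} gives
$$
\sum_{i=1}^kM^i[y_i]=\sum_{i=1}^kM^i[b_i].
$$
The right side involves $k$ basis elements, and each $[y_i]$ involves at most one. So $M^{\sigma(i)}[y_{\sigma(i)}]=M^i[b_i]$ for some permutation $\sigma$ and all $i$. Since $M$ does not divide $[b_i]$, we have $\sigma(i)\leqslant i$ for all $i$, and $\sigma$ is the identity. Thus
\begin{equation}\label{same}
[y_i]=[b_i],\qquad i=1,\dots,k.
\end{equation}
In particular, $y_i$ is commensurable with $b_i$ and $\|y_i\|=\|b_i\|$. A product of two elements of $P=\{y_1,\dots,y_r\}$ is conjugate to some $y_i$ or $y_i^2$, and each $y_i$ is a product of at most two elements of $P$. So (F5) provides $p\in H$ with
$$
|y_i^p|\leqslant R:=2\max_j|b_j|+2C,\qquad i=1,\dots,k.
$$

{\it Step 3. The conjugator can be replaced by a power of $U$.} Consider the two bi-infinite broken geodesics with corners
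$$
U^{\alpha}b_1^{n_1}\cdots b_i^{n_i}\qquad\text{and}\qquad U^{\alpha}y_1^{n_1}\cdots y_i^{n_i}p\qquad(\alpha\in\Z,\ 0\leqslant i<k).
$$
Their sides represent the elements $b_i^{n_i}$ and $(y_i^p)^{n_i}$, so both are $\lambda(R)$-quasi-geodesics by Lemma~\ref{reduced}(a). Both are at finite Hausdorff distance from $\langle U\rangle$. By (F4), the point $p$ is boundedly close to a side of the first line. Also by (F4), a geodesic $[1,b_j^{n_j}]$ is boundedly close to $\{b_j^s\mid0\leqslant s<n_j\}$, because $b_j$ is loxodromic. Hence there is an element
$$
v=U^{\alpha}b_1^{n_1}\cdots b_{j-1}^{n_{j-1}}b_j^s,\qquad0\leqslant s<n_j,
$$
with $d(p,v)\leqslant C_1$, where $C_1$ depends neither on $N$ nor on $\underline{x}$. Then $|y_i^v|\leqslant R_1:=R+2C_1$. Conjugating \eqref{main} by $v$ gives
\begin{equation}\label{cyclic}
(y_1^v)^{n_1}\cdots(y_k^v)^{n_k}=b_j^{n_j-s}\,b_{j+1}^{n_{j+1}}\cdots b_k^{n_k}\,b_1^{n_1}\cdots b_{j-1}^{n_{j-1}}\,b_j^s.
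\end{equation}

If $s$ and $n_j-s$ were both at least $N(R_1)$, both sides would be $R_1$-reduced. By Lemma~\ref{reduced}(b), $y_1$ and $y_k$ would both be commensurable with $b_j$, contrary to \eqref{same}. So $v$ is within $RN(R_1)$ of a corner of the first line. Replace $v$ by that corner, changing $j$ and $\alpha$ if necessary. Now $s=0$ and $|y_i^v|\leqslant R_2:=R_1+2RN(R_1)$. With the trivial last factor omitted, both sides of \eqref{cyclic} are $R_2$-reduced. So $y_1$ is commensurable with $b_j$. This means that $j=1$ and $v=U^{\alpha}$.

\smallskip

{\it Step 4. Comparing the factors.} Replace $\underline{x}$ by the solution $\underline{x}^{U^{\alpha}}$. Then both products in \eqref{main} are $R_2$-reduced, and Lemma~\ref{reduced}(b) gives
$$
x_1\in E(y_1)=E(b_1)=\langle a_1\rangle.
$$
By \eqref{same}, $x_1=a_1$. Cancel the first factors in \eqref{main} and repeat. We obtain $x_2=a_2,\dots,x_r=a_r$ in turn. So $W_N$ is a test word.

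\smallskip

Finally, let $U'=W_{2N}(\underline{a})$ and suppose that $U^{\alpha}=(U')^{\beta}$ with $(\alpha,\beta)\neq(0,0)$. Nonzero powers of $U$ and $U'$, written out, are $R$-reduced. By Lemma~\ref{reduced}, $\alpha$ and $\beta$ are nonzero and have the same sign, which we may take to be positive. After cancelling $b_1^{n_1}$, one product begins with $b_2^{n_2}$ and the other with $b_1^{n_1}$. This contradicts Lemma~\ref{reduced}(b). So $W_N$ and $W_{2N}$ are independent.
\end{proof}

\begin{prop}\label{general}
Let $a,b$ be non-commensurable special elements and let $h_1,\dots,h_m\in H$ be arbitrary. Then $(a,b,h_1,\dots,h_m)$ has two independent test words.
\end{prop}

\begin{proof}
The group $\langle a,b\rangle$ is not virtually cyclic. A finite subgroup normalized by it is centralized by a positive power of $a$, so it lies in $E(a)=\langle a\rangle$ and is trivial. By (F3), $\langle a,b\rangle$ contains $2m+2$ pairwise non-commensurable special elements. At most two of them are commensurable with $a$ or $b$. Write $2m$ of the others as words $c_i=u_i(a,b)$ and $d_i=v_i(a,b)$, where $i=1,\dots,m$.

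Proposition~\ref{special} applies to the tuple $(a,b,c_1^{h_1},d_1^{h_1},\dots,c_m^{h_m},d_m^{h_m})$. Let $W$ be a test word for it, with value $U$, and put
$$
\widetilde W(y,z,\underline{t})=W\bigl(y,z,\,u_1(y,z)^{t_1},v_1(y,z)^{t_1},\dots,u_m(y,z)^{t_m},v_m(y,z)^{t_m}\bigr).
$$
Then $\widetilde W(a,b,\underline{h})=U$. After conjugation by a power of $U$, any solution of $\widetilde W=U$ satisfies $y=a$, $z=b$, $c_i^{t_i}=c_i^{h_i}$ and $d_i^{t_i}=d_i^{h_i}$. So $t_ih_i^{-1}$ centralizes $c_i$ and $d_i$, and $t_i=h_i$. Thus $\widetilde W$ is a test word with the same value as $W$. Two independent choices of $W$ give the result.
\end{proof}

\section{Proof of Theorem A}

Let $S=\{s_1,\dots,s_m\}$. Let $\underline{h}$ be a tuple consisting of two non-commensurable special elements, which exist by (F3), followed by all constants occurring in~$S$. Write $s_i=\sigma_i(\underline{x},\underline{h})$, where $\sigma_i(\underline{x},\underline{t})$ is a word without constants. By Proposition~\ref{general}, the tuple $(\underline{h},1,\dots,1)$ with $m$ trailing ones has independent test words $W$ and $W'$. Let $U$ and $U'$ be their values.

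\medskip

(1) Take the equation $W(\underline{h},s_1,\dots,s_m)=U$. Every solution of $S$ satisfies it. Conversely, at each of its solutions in $H$ all $s_i$ are conjugate to $1$, hence equal to~$1$.

\medskip

(2) Take the split equation $f=f_1f_0$ in the variables $\underline{x},\underline{t}$, where
$$
f_1=W\bigl(\underline{t},\sigma_1(\underline{x},\underline{t}),\dots,\sigma_m(\underline{x},\underline{t})\bigr)^{-1},\qquad f_0=U.
$$
For any $G\geqslant H$, the set $V_G(f)$ contains $V_G(S)\times\{\underline{h}\}$ and is invariant under conjugation by powers of $U$. This proves (b). Since $W$ is a test word, a solution of $f$ in $H$ satisfies $\underline{t}=\underline{h}$ and $\sigma_1=\dots=\sigma_m=1$ after conjugation by a power of $U$. Therefore
\begin{equation}\label{solutions}
V_H(f)=\bigcup_{\alpha\in\Z}\bigl(V_H(S)\times\{\underline{h}\}\bigr)^{U^{\alpha}},
\end{equation}
and (a) follows by projection.

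\medskip

(3) Define $g$ in the same way from $W'$, so that \eqref{solutions} holds for $g$ and $U'$. A common solution of $f$ and $g$ has $\underline{t}=\underline{h}^{U^{\alpha}}=\underline{h}^{(U')^{\beta}}$ for the corresponding $\alpha,\beta$. The centralizer of $\underline{h}$ is trivial, so $U^{\alpha}=(U')^{\beta}$ and $\alpha=\beta=0$. Hence
$$
V_H(f)\cap V_H(g)=V_H(S)\times\{\underline{h}\},
$$
which proves the first assertion.

Now let $S$ consist of equations $u_i(\underline{x})=c_i$, where $u_i\in F_n$ and the $c_i\in H$ have trivial common centralizer. If $\underline{x}$ lies in both $V_H(S)^{U^{\alpha}}$ and $V_H(S)^{(U')^{\beta}}$, then $c_i^{U^{\alpha}}=u_i(\underline{x})=c_i^{(U')^{\beta}}$ for all $i$. Again $\alpha=\beta=0$. So (2)(a), applied to $f$ and $g$, gives \eqref{printed}. \hfill $\Box$

\begin{rmk}\label{counter}
We give a finite system over the free group $H=F(a,b)$ for which no split equations $f,g$ satisfy \eqref{printed}. Centralizers of nontrivial elements of $H$ are cyclic and malnormal. Hence $u\in H$ commutes with all of $v,v^a,v^b$ if and only if $u=1$ or $v=1$. Let $S$ consist of the twelve commutators of $u$ and $v^c$, where
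$$
u\in\{x_1a^{-1},x_2b^{-1}\},\qquad v\in\{x_3a^{-1},x_4b^{-1}\},\qquad c\in\{1,a,b\}.
$$
Then
$$
V_H(S)=\bigl(\{(a,b)\}\times H^2\bigr)\cup\bigl(H^2\times\{(a,b)\}\bigr).
$$

Suppose that \eqref{printed} holds for split equations $f,g$ with constants $f_0,g_0$. Choose nontrivial elements $y$ and $z$ commuting with $f_0$ and $g_0$, respectively, and put $\underline{e}=(a^y,b^y,a^z,b^z)$. The set $\pr_4(V_H(f))$ contains $V_H(S)$ and is invariant under conjugation by $y$, so it contains $\underline{e}$. Using $z$, we see that $\pr_4(V_H(g))$ contains $\underline{e}$ too. But $\underline{e}\notin V_H(S)$, since $H$ has trivial centre. This is a contradiction.

The proof in~\cite{Bog} first adds variables, so that $S$ becomes a split system with two non-commensurable special constants, and then verifies \eqref{printed} for the enlarged system. The formula does not pass back to $S$, because projection does not commute with intersection.
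\end{rmk}

\section{Proof of Theorem C}

An algebraically closed subgroup is verbally closed by definition. Conversely, let $H$ be verbally closed in $G$, and let $S$ be a finite system over $H$ that is solvable in $G$. The split equation $f$ from Theorem {\bf A}(2) is solvable in $G$ by (b). It is then solvable in $H$, and (a) shows that $S$ is solvable in $H$ as well. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{BBF} M. Bestvina, K. Bromberg, K. Fujiwara, {\it Stable commutator length on mapping class groups}, Ann. Inst. Fourier {\bf 66} (2016), 871--898.

\bibitem{Bog} O. Bogopolski, {\it On finite systems of equations in acylindrically hyperbolic groups}, arXiv:1903.10906.

\bibitem{Bog1} O. Bogopolski, {\it Equations in acylindrically hyperbolic groups and verbal closedness}, Groups Geom. Dyn. {\bf 16} (2022), 613--682; arXiv:1805.08071. (Statement numbers as quoted in~\cite{Bog}.)

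\bibitem{Bog2} O. Bogopolski, {\it A periodicity theorem for acylindrically hyperbolic groups}, arXiv:1805.05941.

\bibitem{BV} O. Bogopolski, E. Ventura, {\it On endomorphisms of torsion-free hyperbolic groups}, arXiv:0903.2306.

\bibitem{Bow} B. Bowditch, {\it Tight geodesics in the curve complex}, Invent. Math. {\bf 171} (2008), 281--300.

\bibitem{BF} E. Breuillard, K. Fujiwara, {\it On the joint spectral radius for isometries of non-positively curved spaces and uniform growth}, Ann. Inst. Fourier {\bf 71} (2021), 317--391; arXiv:1804.00748.

\bibitem{Cal} D. Calegari, {\it scl}, MSJ Memoirs {\bf 20}, Math. Soc. Japan, 2009.

\bibitem{CF} D. Calegari, K. Fujiwara, {\it Stable commutator length in word-hyperbolic groups}, Groups Geom. Dyn. {\bf 4} (2010), 59--90.

\bibitem{CH} L. Chen, N. Heuer, {\it Stable commutator length in right-angled Artin and Coxeter groups}, arXiv:2012.04088.

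\bibitem{CDP} M. Coornaert, T. Delzant, A. Papadopoulos, {\it G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. {\bf 1441}, Springer, 1990.

\bibitem{DGO} F. Dahmani, V. Guirardel, D. Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no. 1156.

\bibitem{EF} D. Epstein, K. Fujiwara, {\it The second bounded cohomology of word-hyperbolic groups}, Topology {\bf 36} (1997), 1275--1289.

\bibitem{Fu} K. Fujiwara, {\it The second bounded cohomology of a group acting on a Gromov-hyperbolic space}, Proc. London Math. Soc. {\bf 76} (1998), 70--94.

\bibitem{Hull} M. Hull, {\it Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. {\bf 10} (2016), 1077--1119.

\bibitem{HO} M. Hull, D. Osin, {\it Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. {\bf 13} (2013), 2635--2665.

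\bibitem{Iv} S. V. Ivanov, {\it On certain elements of free groups}, J. Algebra {\bf 204} (1998), 394--405.

\bibitem{Lee} D. Lee, {\it On certain C-test words for free groups}, J. Algebra {\bf 247} (2002), 509--540.

\bibitem{MR} A. Myasnikov, V. Roman'kov, {\it Verbally closed subgroups of free groups}, J. Group Theory {\bf 17} (2014), 29--40.

\bibitem{Ol} A. Yu. Olshanskii, {\it On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. {\bf 3} (1993), 365--409.

\bibitem{Osin} D. Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 368} (2016), 851--888.

\bibitem{RS} E. Rips, Z. Sela, {\it Structure and rigidity in hyperbolic groups I}, Geom. Funct. Anal. {\bf 4} (1994), 337--371.

\end{thebibliography}

\end{document}
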